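# Miscibility of Binary Bose-Einstein Condensates at Strong $p$-wave Repulsion: Sharp Thresholds and a Universal Wall Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the ground-state phase diagram of a trapped binary Bose-Einstein condensate at strong interspecies $p$-wave repulsion $\beta_p$, within the extended Gross-Pitaevskii theory of Deng *et al.* We allow arbitrary masses, atom numbers, harmonic traps and repulsive $s$-wave interactions in one to three dimensions. Above a sharp threshold in the interspecies $s$-wave coupling, the $p$-wave repulsion separates the species completely. The energy approaches its limit as $\beta_p^{-1/2}$, with a coefficient fixed by the limiting wall and a universal constant $\kappa\approx0.334$. For a balanced mixture we prove that the miscible phase is never re-entrant in $\beta_p$, and that the transition is discontinuous at strong coupling. Without intraspecies interactions we obtain the exact saturation value of the phase boundary and its leading correction. These results also correct two earlier numerical findings.

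## I. INTRODUCTION

Whether two Bose-Einstein condensates (BECs) mix is decided by their interactions and their confinement. For $s$-wave interactions, the bulk criterion [1] and its modification by kinetic energy [2] are well known. At strong $s$-wave repulsion, segregation in a trap was proved in Ref. [3]. The tension of a planar wall was expanded in the inverse fourth root of the coupling, formally in Ref. [4] and rigorously in Ref. [5].

Deng *et al.* [6] added an interspecies $p$-wave interaction to the Gross-Pitaevskii (GP) energy. Using imaginary-time evolution and a Gaussian ansatz, they found that it can favor either the miscible (M) phase or an immiscible one. They also reported a discontinuous transition at large $\beta_p$, a re-entrant "peninsula" in three dimensions, and saturation of the boundary at $\beta_{12}=6.0$, $18.0$ and $48.0$ in one, two and three dimensions. Later work treated fluctuations of the uniform mixture [7]. We know of no controlled solution of the trapped problem.

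In this manuscript we solve that problem at strong $p$-wave coupling. The kinetic and $p$-wave energies together define a metric on the plane of the two amplitudes, and a wall between the species follows a geodesic of this metric. Matching upper and lower bounds then give the energy to order $\beta_p^{-1/2}$ without an ansatz. We confirm the dual effect and the discontinuity found in Ref. [6], exclude the peninsula, and show that the three saturation values are too small.

Section II sets up the model. Section III derives the wall and its energy. Section IV gives the phase diagram, first for balanced mixtures and then in general. Section V concludes.

## II. THEORETICAL MODEL

### A. Energy functional

We use the dimensionless functional of Ref. [6] in dimension $D\le3$, with unit-normalized wavefunctions $\phi_{1,2}$, mass ratio $\alpha_m$ and number ratio $\gamma$. Taking moduli raises neither the kinetic nor the $p$-wave energy. We therefore set $u=|\phi_1|$ and $v=(\alpha_m/\gamma)^{1/2}|\phi_2|$, and minimize

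$$
\mathcal E=\int\Big[\tfrac12|\nabla u|^2+\tfrac12|\nabla v|^2+\lambda|J|^2+W\Big],\qquad J=u\nabla v-v\nabla u, \tag{1}
$$

$$
W=U_1u^2+U_2v^2+\tfrac12b_1u^4+\tfrac12b_2v^4+b\,u^2v^2,
$$

at fixed $\int u^2=M_1=1$ and $\int v^2=M_2=\alpha_m/\gamma$. The traps $U_1=V_1$ and $U_2=V_2/\alpha_m^2$ are positive definite quadratic forms. The couplings

$$
b_1=\beta_1,\qquad b_2=\gamma\beta_2/\alpha_m^2,\qquad b=\gamma\beta_{12}/\alpha_m,\qquad \lambda=\gamma\beta_p/\alpha_m
$$

are nonnegative.

Let $\|\cdot\|$ be the $L^2$ norm, and let $X$ be the space with norm $\|q\|_X^2=\int[|\nabla q|^2+(1+|x|^2)q^2]$. It embeds compactly in $L^2$ and $L^4$. Along weakly convergent sequences in $X$, $J$ converges as a distribution. Every term of Eq. (1) is thus lower semicontinuous, and ground states exist. We call their energy $E$.

In polar variables $(u,v)=\rho(\cos\theta,\sin\theta)$, as used for $s$-wave mixtures in Ref. [8], we have $J=\rho^2\nabla\theta$ and

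$$
\mathcal E=\int\big(\tfrac12|\nabla\rho|^2+W\big)+A,\qquad A=\int\big(\tfrac12\rho^2+\lambda\rho^4\big)|\nabla\theta|^2. \tag{2}
$$

### B. Order parameters and limiting states

The order parameters are the overlap $\eta=\int|\phi_1\phi_2|$ and the distance $d$ between the two centers of mass.

We call a state *rigid* if $J=0$. Examples are *locked* states ($|\phi_1|=|\phi_2|$) and *segregated* states ($uv=0$). The minimal energies in these three classes are $E_\infty(b)$, $E_{\rm lock}(b)$ and $E_{\rm seg}$. They do not depend on $\lambda$, and $E\le E_\infty\le E_{\rm seg}$. The locked minimizer solves a one-component GP problem, so it is unique and strictly positive [9].

A rigid ground state at finite $\lambda$ must be locked. Indeed, the first variation of $\int|J|^2$ vanishes at $J=0$, so the state solves the ordinary coupled GP equations. Harnack's inequality gives $u,v>0$, and then $\theta$ is constant. In particular, $E<E_{\rm seg}$.

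A segregated state is described by $w=u-v$, whose positive and negative parts are $w_+=u$ and $w_-=v$. The energy and the constraints are $C^1$ functionals of $w\in X$. A segregated minimizer therefore solves

$$
-\tfrac12\nabla^2w+(U_j-\mu_j+b_jw^2)w=0 \tag{3}
$$

weakly in all of space, where $j=1$ for $w>0$ and $j=2$ for $w<0$.

It follows that $w\in C^1$. The set $\{w=0\}$ has measure zero, because a nontrivial solution of $\nabla^2w=c(x)w$ with locally bounded $c$ cannot vanish on a set of positive measure [10]. The nodal domains $\Omega$ are finite in number, because the functions $w1_\Omega$ are orthogonal and Eq. (3) bounds their ratios $\|\cdot\|_X/\|\cdot\|$.

We define the *wall flux*

$$
\Phi[w]=\int(\mu_j-U_j-b_jw^2)|w|. \tag{4}
$$

If the wall $\{w=0\}$ is a regular surface, the divergence theorem gives $\Phi=\int_{w=0}|\nabla w|\,dS$.

Given $w$, let $\mathcal G$ be the functional (1) with $W$ replaced by $\widetilde W=W-\mu_1u^2-\mu_2v^2$. We will use the following *rescaling rule*. Suppose that pairs with masses $m_j$ converge weakly to $(w_+,w_-)$, and that their energies tend to $E_{\rm seg}$. Then rescaling them to the masses $M_j$ changes $\mathcal G$ by $o(\sum_j|m_j-M_j|)$.

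To see this, note that lower semicontinuity forces each term of $\mathcal E$ to converge separately. Under $u^2\to\tau u^2$ each term is multiplied by $1$, $\tau$ or $\tau^2$, and $\partial_\tau\mathcal E$ at $\tau=1$ tends to $\mu_1M_1$. The same holds for $v$.

Finally, let $\bar\jmath$ be the species other than $j$. We call $w$ *stable at* $b$ if every nodal domain satisfies

$$
\int_\Omega Qw^2>0,\qquad Q=(U_{\bar\jmath}-\mu_{\bar\jmath})-(U_j-\mu_j)+(b-b_j)w^2. \tag{5}
$$

Rotating $\theta$ by $\epsilon$ inside $\Omega$ and restoring the masses gives a rigid state of energy $E_{\rm seg}+\epsilon^2\int_\Omega Qw^2+o(\epsilon^2)$. Every segregated minimizer is stable at sufficiently large $b$.

### C. Compactness and localization

**Lemma 1.** *Let $\lambda_n\to\infty$ and $b_n\to b\in[0,\infty]$. Along a subsequence, ground states converge in $X$ and almost everywhere (a.e.) to a rigid minimizer at $b$, and their energies converge. For $b=\infty$ the limit is a segregated minimizer.*

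*Proof.* The bound $E\le E_{\rm seg}$ gives a weak limit with $J=0$, and with $uv=0$ if $b=\infty$. Every competitor for the limit problem is a trial state at each $n$. Lower semicontinuity then shows that the limit is a minimizer and that each term of the energy converges. ∎

The next estimate is a version of the standard localization argument [11].

**Lemma 2.** *Let $\omega=\zeta(x)\chi(\theta)$, with $\zeta$ and $\chi$ bounded and Lipschitz. For $s\ge0$ put $\rho_s=(\rho-s)_+$ and $q=\omega\rho_s$. Every ground state satisfies*

$$
\|q\|_X^2\le C\int\Big[q^2+\omega^2\min(\rho,s)^2+\rho_s^2|\nabla\omega|^2\Big], \tag{6}
$$

*with $C$ independent of $\lambda$, $b$, $s$ and $\omega$.*

*Proof.* Scaling $u$ and $v$ separately shows that the chemical potentials of a ground state are at most $\mu=2E_{\rm seg}/\min_j M_j$. Now multiply both fields by $1+\epsilon\omega^2\rho_s/\rho$, which leaves $\theta$ unchanged. Differentiate Eq. (2) in $\epsilon$ and discard the nonnegative interaction and angular terms. With $U=\min(U_1,U_2)$, this gives

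$$
\int\big[\nabla\rho\cdot\nabla(\omega^2\rho_s)+2(U-\mu)\omega^2\rho\rho_s\big]\le0 .
$$

The first term equals $|\nabla q|^2-\rho_s^2|\nabla\omega|^2$. For the second, use $q^2\le\omega^2\rho\rho_s\le2q^2+\omega^2\min(\rho,s)^2$. ∎

Taking $s=0$ and $\omega=e^{\min(|x|,R)}$ gives $\|q\|_X^2\le C\|q\|^2$. A fixed ball then contains half of $\|q\|^2$, and letting $R\to\infty$ yields the uniform bound

$$
\int e^{2|x|}\big(\rho^2+|\nabla\rho|^2\big)\le C. \tag{7}
$$

The same argument applied to Eq. (3) gives this bound for $w$.

## III. DOMAIN WALL AT STRONG $p$-WAVE REPULSION

### A. One-dimensional profile

Put $\ell=(2\lambda)^{-1/2}$ and $r=\rho/\ell$. The gradient terms of Eq. (2) are half the squared gradient of $(u,v)$ in the metric

$$
\ell^2\big(dr^2+f(r)^2d\theta^2\big),\qquad f(r)=r\sqrt{1+r^2}.
$$

Consider a geodesic with angular momentum $L=f(r_0)$. Between its turning point $r_0$ and infinity it sweeps the angle

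$$
\Theta(L)=\int_{r_0}^\infty\frac{L\,dr}{f\sqrt{f^2-L^2}}=\int_0^{\pi/2}\frac{d\tau}{f'(r)},\qquad f(r)=\frac{L}{\sin\tau}.
$$

Since $f'$ increases from $1$ to $\infty$, $\Theta$ decreases strictly from $\pi/2$ to $0$. Define

$$
S_L(r)=\int_0^r\sqrt{(1-L^2/f^2)_+}\,dr',\qquad H(L)=\int_0^L\Theta(L')\,dL'.
$$

Exchanging the order of integration shows that $r-S_L(r)$ increases to $H(L)$ as $r\to\infty$.

For $\psi\ge0$ let

$$
F(r,\psi)=\min_{L\ge0}\,[L\psi+S_L(r)].
$$

The minimum is attained at some $L\le f(r)$, and $F(r,0)=0$. We extend $F$ as an odd function of $\psi$. It is locally Lipschitz, and wherever it is differentiable its gradient is that of the minimizing branch. Hence

$$
F_r^2+F_\psi^2/f^2=1\quad\text{a.e.} \tag{8}
$$

For $\psi>0$, the difference $r-F$ decreases with $\psi$, and

$$
0\le r-F(r,\psi)\ \nearrow\ a(\psi):=\max_{L\ge0}[H(L)-L\psi]\qquad(r\to\infty). \tag{9}
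$$

The function $a$ is finite and convex, hence continuous, for $\psi>0$.

The wall is the geodesic with $\Theta(L_*)=\pi/4$, which joins $\theta=\pi/2$ to $\theta=0$. Its arclength $\xi$, measured from the turning point in units of $\ell$, satisfies $|\xi|=S_{L_*}(r)+L_*|\theta-\pi/4|$. Thus $r-|\xi|\to a_0:=a(\pi/4)$. Also, $\theta$ approaches its limits as $|\xi|^{-3}$. We can therefore write

$$
r\cos\theta=\xi_++g(\xi),\qquad r\sin\theta=\xi_-+g(-\xi), \tag{10}
$$

with $g$ bounded, $g(+\infty)=a_0$ and $g(-\infty)=0$.

To evaluate $a_0$, substitute $r^2=(1+2r_0^2)/\sin^2\vartheta-1-r_0^2$, and put $k^2=r_0^2/(1+2r_0^2)$ and $k'^2=1-k^2$. The condition $\Theta=\pi/4$ becomes

$$
kk'\sqrt{1-2k^2}\int_0^{\pi/2}\frac{\sin^2\vartheta\,d\vartheta}{(1-k'^2\sin^2\vartheta)\sqrt{1-k^2\sin^2\vartheta}}=\frac\pi4. \tag{11}
$$

The arclength element is $(1-2k^2)^{-1/2}\sqrt{1-k^2\sin^2\vartheta}\,d\vartheta/\sin^2\vartheta$. Integrating it by parts gives

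$$
\kappa:=\sqrt2\,a_0=\sqrt2\;\frac{\mathsf E(k)-k'^2\mathsf K(k)}{\sqrt{1-2k^2}}, \tag{12}
$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals. Their series, together with the binomial series in Eq. (11), give $k^2\approx0.219$ and $\kappa\approx0.334$.

### B. Variational analysis

We now show that this profile fixes the energy in any of the traps considered. The lower bound composes the fields with the distance function $F$, a device familiar from gradient theories of phase transitions [12].

**Proposition.** *Let $w$ be a segregated minimizer, and let $\lambda\to\infty$.*

*(a) Uniformly for bounded $b$,*

$$E\le E_{\rm seg}-(\kappa\Phi[w]+o(1))\lambda^{-1/2}.$$

*(b) Suppose the ground states in Lemma 1 converge to $(w_+,w_-)$, and that either $b=\infty$ or $w$ is stable at $b$. Then*

$$E\ge E_{\rm seg}-(\kappa\Phi[w]+o(1))\lambda^{-1/2},\qquad \eta=O(\lambda^{-1/4}).$$

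*Proof of (a).* Let $\zeta$ be a cutoff of slope at most one, equal to $1$ for $|x|\le R=\lambda^{1/20}$ and to $0$ for $|x|\ge R+1$. Take

$$
u=\zeta\,[w_++\ell g(w/\ell)],\qquad v=\zeta\,[w_-+\ell g(-w/\ell)].
$$

Without the cutoff, the kinetic and $p$-wave densities sum to exactly $\frac12|\nabla w|^2$, because $\xi=w/\ell$ is arclength. By Eq. (7) for $w$, the cutoff adds at most $O(\ell^2R^2)$.

Expanding $\widetilde W$ in $\ell$, the linear term is

$$
2\ell\int(U_j-\mu_j+b_jw^2)\,|w|\,g(|w|/\ell)=-2\ell\,(a_0\Phi+o(1)),
$$

by dominated convergence. The remainder is $O(\ell^2R^5)=o(\ell)$. The masses are in error by $O(\ell)$, so restoring them changes $\mathcal G$ by $o(\ell)$. Since $2\ell a_0=\kappa\lambda^{-1/2}$, part (a) follows.

*Proof of (b).* It suffices to prove the claims along a further subsequence of any given subsequence. At a.e. point, $\rho\to|w|>0$ and $\theta\to0$ or $\pi/2$. Define

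$$
T=A+\lambda^{-1/2},\qquad p=\min(u,v),\qquad Y=\int(1+|x|^2)p^2,\qquad Z=\int_{|\theta-\pi/4|<\pi/8}\rho^2 .
$$

*Step 1: truncation.* Choose $s=\lambda^{-1/3}$ and put $e=\min(\rho,s)$. From $e^2\le s^{7/4}\rho^{1/4}$ and Eq. (7), we get $\int(1+|x|^2)e^2=o(T)$. Also $\|e\|_{L^4}^2\le s\|e\|=o(T)$, and

$$
\int\rho_s^2|\nabla\theta|^2\le A/(\lambda s^2)=o(T).
$$

For $q=\chi(\theta)\rho_s$ and fixed $\zeta$ and $\chi$, Lemma 2 therefore gives

$$
\|\zeta q\|_X^2\le C\int(\zeta^2+|\nabla\zeta|^2)q^2+o(T). \tag{13}
$$

*Step 2: $Z=o(T)$.* Let $\chi=1$ on $|\theta-\pi/4|\le\pi/8$ and $\chi=0$ near $0$ and $\pi/2$. Then $q$ eventually vanishes at a.e. point.

Suppose $\|q\|^2\ge cT$ along a subsequence, with $c>0$. By Eq. (13) with $\zeta=1$, the functions $q/\|q\|$ are bounded in $X$. They then have a nonzero $L^2$ limit point, which is a contradiction. Hence $Z\le2\|q\|^2+2\|e\|^2=o(T)$.

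*Step 3: the cost of the minority component.* At each point let $j$ be the species with the larger amplitude. Let $\widetilde W_0$ be the value of $\widetilde W$ when the whole amplitude $\rho$ is assigned to species $j$. Then

$$
B:=\int(\widetilde W-\widetilde W_0)=\int p^2Q_n,
$$

$$
Q_n=(U_{\bar\jmath}-\mu_{\bar\jmath})-(U_j-\mu_j)+(b_n-b_j)\max(u,v)^2+\tfrac12(b_{\bar\jmath}-b_j)p^2 .
$$

We claim that, along a subsequence and for some $c>0$,

$$
B\ge cY-o(T). \tag{14}
$$

If $b=\infty$, replace $b_n$ here by a fixed value at which $w$ is stable. This only lowers $B$. In either case $Q_n\to Q$ a.e., and $|Q_n|\le C(1+|x|^2+\rho^2)$.

Take $\chi=\min(\cos\theta,\sin\theta)$, so that $p=q+\chi e$. If $\|q\|^2=o(T)$, Eq. (13) shows that $Y$ and $B$ are both $o(T)$, and the claim holds.

Otherwise we may assume $\|q\|^2\ge c'T$ with $c'>0$. By Eq. (13), $q/\|q\|$ converges along a subsequence to some $y$ with $\|y\|=1$, weakly in $X$ and strongly in $L^2$ and $L^4$. Applying Eq. (13) with a cutoff supported in $|x|\ge R$ gives

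$$
\int_{|x|>R+1}|x|^2q^2\le CR^{-2}\|q\|_X^2+o(T).
$$

So the convergence also holds in $L^2$ with weight $1+|x|^2$. By Step 1, $p/\|q\|$ has the same limit in all three norms.

Next,

$$
\|\rho_s\nabla q-q\nabla\rho_s\|^2\le\int\rho^4|\nabla\theta|^2\le A/\lambda=o(\|q\|^2).
$$

Hence $|w|\nabla y=y\nabla|w|$, so $y=c_\Omega|w|$ on each nodal domain, with constants $c_\Omega$. Stability now gives

$$
\frac{B}{\|q\|^2}\to\sum_\Omega c_\Omega^2\int_\Omega Qw^2>0 .
$$

Since $Y/\|q\|^2$ is bounded, Eq. (14) follows.

*Step 4: projection onto a segregated state.* Fix $0<t<1$ and define

$$
w_n=\ell\,F\big(\rho/\ell,\;t(\pi/4-\theta)\big).
$$

Equations (8) and (9) give $|w_n|\le\rho$, $w_n\to w$ a.e., and

$$
\tfrac12\int|\nabla w_n|^2\le\tfrac12\int|\nabla\rho|^2+t^2A. \tag{15}
$$

The segregated pairs $(w_{n,+},w_{n,-})$ thus converge weakly to $(w_+,w_-)$, and their energies tend to $E_{\rm seg}$.

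Replacing $\rho$ by $|w_n|$ in $\widetilde W_0$ lowers its integral by

$$
G=\int(\rho-|w_n|)(\rho+|w_n|)\Big[U_j-\mu_j+\tfrac12b_j(\rho^2+w_n^2)\Big].
$$

The region $|\theta-\pi/4|<\pi/8$ contributes at least $-CZ$. Outside it, $(\rho-|w_n|)/\ell$ is bounded by $a(t\pi/8)$ and tends a.e. to $a(t\pi/4)$. By Lemma 1 and Eq. (7), $\rho\to|w|$ in $L^3$ and in $L^1$ with weight $1+|x|^2$. Therefore

$$
G\ge-2\ell\,a(t\pi/4)\,\Phi[w]-o(T).
$$

The masses of $w_{n,\pm}$ differ from $M_j$ by at most $Y+Z+C\ell$. The rescaling rule and the minimality of $w$ then give $\mathcal G[w_n]\ge\mathcal G[w]-o(Y+T)$. By Eq. (15),

$$
\mathcal G[u,v]\ge\mathcal G[w_n]+(1-t^2)A+B+G .
$$

Combining these estimates,

$$
E-E_{\rm seg}\ge-\sqrt2\,a(t\pi/4)\,\Phi[w]\,\lambda^{-1/2}+(1-t^2)A+cY-o(Y+T).
$$

The left side is negative, so $A$ and $Y$ are $O(\lambda^{-1/2})$. This gives $\eta\le C\|p\|=O(\lambda^{-1/4})$. Dropping the two positive terms and then letting $t\to1$ proves the energy bound. ∎

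## IV. MISCIBILITY PHASE DIAGRAM

### A. Balanced mixture

A mixture is *balanced* if $M_j=1$, $U_j=V$ and $b_j=\beta$. Then $b=\beta_{12}$ and $\lambda=\beta_p$. The M state is the locked minimizer $u=v=\varphi$, and its energy $E_M$ is independent of $\beta_p$.

**Theorem 1.** *Consider a balanced mixture with any $\beta\ge0$.*

*(i) If M is a ground state at some $\beta_p$, it is the only ground state at every larger $\beta_p$.*

*(ii) For any bounded range of $\beta_{12}$ there is an $\eta_0<1$ such that, for all large $\beta_p$, every ground state is either M or has $\eta\le\eta_0$.*

*Proof.* (i) Raising $\beta_p$ leaves $E_M$ unchanged and strictly raises the energy of every state with $J\ne0$. So M remains a ground state, and every ground state is rigid. By Sec. II B, a rigid ground state is M.

(ii) Suppose there are ground states other than M with $\beta_p\to\infty$ and $\eta\to1$. By Lemma 1, a subsequence converges to an M state. Put $z=\rho\cos2\theta$. Then $z\not\equiv0$ and $\int\rho z=0$. The energy is

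$$
\mathcal E=\int\Big[\tfrac12|\nabla\rho|^2+V\rho^2+\tfrac14(\beta+\beta_{12})\rho^4\Big]+A-\tfrac14(\beta_{12}-\beta)\int\rho^2z^2 .
$$

The first integral is at least $E_M\ge E$, so $A\le C\|z\|_{L^4}^2$.

Lemma 2 with $s=0$ and $\omega=\cos2\theta$ gives $\|z\|_X^2\le C(\|z\|^2+A)$. Using $\|z\|_{L^4}^2\le\epsilon\|z\|_X^2+C_\epsilon\|z\|^2$, we obtain $\|z\|_X^2+A\le C\|z\|^2$. Hence $z/\|z\|$ has a limit point $y$ with $\|y\|=1$ and $\int\varphi y=0$.

On the other hand,

$$
\|\rho\nabla z-z\nabla\rho\|^2\le4A/\beta_p=o(\|z\|^2).
$$

Since $\varphi>0$, this forces $y\propto\varphi$, a contradiction. ∎

Part (ii) shows that the transition out of the M phase is discontinuous at strong coupling. Part (i) excludes the peninsula in Fig. 3(c) of Ref. [6].

Table I of that paper is itself consistent with this exclusion. At $\beta_{12}=43$ and $\beta_p=27$ it lists an immiscible state of energy $4.537$, of which $0.276$ is $p$-wave energy. At $\beta_p=20$ the same state has energy $4.465$, below $E_M=4.552$. The point reported there as miscible is therefore immiscible.

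### B. Ground-state phase diagram without intraspecies interactions

**Lemma 3.** *If $b_1=b_2=0$, every rigid minimizer is locked or segregated. Hence $E_\infty=\min(E_{\rm lock},E_{\rm seg})$.*

*Proof.* Let $(u,v)$ be a rigid minimizer with $uv\not\equiv0$. Since $\nabla\theta=0$ a.e. on $\{\rho>0\}$, we have $\nabla[h(\theta)u]=h(\theta)\nabla u$ for Lipschitz $h$. This extends to step functions by bounded pointwise approximation, and likewise for $v$.

The states $(\sqrt{h_1(\theta)}\,u,\sqrt{h_2(\theta)}\,v)$ are therefore rigid. Their energy is affine in each $h_j$ separately, and the mass constraints are linear.

Choose $\theta_0\in(0,\pi/2)$ in the essential range of $\theta$, and a small interval $I$ around it. Let $h_j$ be the multiple of $1_I$ that preserves the mass $M_j$. The constant function $1$ lies in the interior of an admissible segment ending at $h_j$. An affine function with an interior minimum is constant. Hence $(h_1,1)$, and then $(h_1,h_2)$, also give minimizers.

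As $I$ shrinks to $\theta_0$, a subsequence of these minimizers converges to a locked minimizer that vanishes wherever $\theta\ne\theta_0$. The locked minimizer is strictly positive, so $\theta=\theta_0$ a.e. ∎

Now take the balanced mixture with $\beta=0$ and $V=|x|^2/2$. Its segregated minimizers were found for $D=2$ in Ref. [3], and the argument extends to every $D$.

Let $\Lambda(x_0)$ be the lowest Dirichlet eigenvalue of $-\frac12\nabla^2+V$ on $\{x_1>x_0\}$. We use two known results:

- Among open sets of given measure with respect to $e^{-|x|^2}dx$, half-spaces minimize this eigenvalue [13].
- The function $\Lambda$ is convex [14].

The first gives $\mu_1\ge\Lambda(x_0)$ and $\mu_2\ge\Lambda(-x_0)$ for some $x_0$. The sum $\Lambda(x_0)+\Lambda(-x_0)$ is even, convex, analytic and unbounded, so it is minimal only at $x_0=0$.

Since $\mu_1+\mu_2=E_{\rm seg}\le2\Lambda(0)=D+2$, we get $\mu_1=\mu_2=D/2+1$. By Eq. (3), up to a rotation,

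$$
w=2\pi^{-D/4}x_1e^{-|x|^2/2},\qquad E_{\rm seg}=D+2,\qquad \Phi_D=2\pi^{-D/4}(2\pi)^{(D-1)/2}.
$$

This state has $d=4/\sqrt\pi$. It is stable at every $\beta_{12}>0$, because $Q=\beta_{12}w^2$.

The energy $E_M(\beta_{12})$ is concave and increases from $D$ to $\infty$, with derivative $\int\varphi^4$. We define $\beta_\infty$ and $I_\infty$ by

$$
E_M(\beta_\infty)=D+2,\qquad I_\infty=E_M'(\beta_\infty). \tag{16}
$$

**Theorem 2.** *Consider the balanced mixture with $\beta=0$ and $V=|x|^2/2$.*

*(i) If $\beta_{12}<\beta_\infty$, M is the only ground state for all large $\beta_p$. If $\beta_{12}\ge\beta_\infty$, M is never a ground state, and $(\eta,d)\to(0,4/\sqrt\pi)$ as $\beta_p\to\infty$.*

*(ii) For large $\beta_p$ there is a single boundary $\beta_{12}=\beta_c(\beta_p)$. Below it M is the only ground state, and above it M is not a ground state. It satisfies*

$$
\boxed{\;\beta_c(\beta_p)=\beta_\infty-\frac{\kappa\,\Phi_D}{I_\infty}\,\beta_p^{-1/2}+o(\beta_p^{-1/2}).\;} \tag{17}
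$$

*On the boundary, M coexists with a ground state whose $(\eta,d)$ tends to $(0,4/\sqrt\pi)$.*

*Proof.* Take any sequence of ground states other than M, with $\beta_p\to\infty$ and $\beta_{12}$ bounded. By Lemma 1, Lemma 3 and Theorem 1(ii), its limit points are segregated. This requires $\liminf\beta_{12}\ge\beta_\infty$. Together with $E<E_{\rm seg}$, it proves (i).

It also shows that, for large $\beta_p$, every ground state other than M with $\beta_{12}\le\beta_\infty$ has $\int u^2v^2<I_\infty$ and $\eta<1/2$. Use such a state as a trial state while increasing $\beta_{12}$ up to $\beta_\infty$. Its energy grows with slope less than $I_\infty$, whereas $E_M$ grows with slope at least $I_\infty$. So M is not a ground state at any larger $\beta_{12}$.

Hence $\beta_c=\inf\{\beta_{12}:E<E_M\}$ is the single boundary, and $\beta_c<\beta_\infty$ by continuity. At $\beta_c$ we have $E=E_M$. Letting $\beta_{12}\downarrow\beta_c$ at fixed $\beta_p$ produces a second ground state with $\eta\le1/2$.

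As $\beta_p\to\infty$, these second states converge along subsequences to half-space states, and $\beta_c\to\beta_\infty$. The Proposition gives

$$
E_M(\beta_c)=D+2-(\kappa\Phi_D+o(1))\beta_p^{-1/2}.
$$

Expanding $E_M$ about $\beta_\infty$ yields Eq. (17). ∎

The saturation value can be bracketed analytically. For a normalized $\varphi$, write $\int|x|^2\varphi^2=D\sigma^2/2$. The uncertainty principle bounds the kinetic and trap energy of the M state below by $\frac D2(\sigma^2+\sigma^{-2})$, with equality for a Gaussian.

For a Gaussian, $\int\varphi^4=(2\pi\sigma^2)^{-D/2}$. At fixed $\sigma$ this integral is smallest when $\varphi^2$ is an inverted parabola, which reduces it by the factor $c_D\approx0.951$, $8/9$ and $0.820$ for $D=1,2,3$. Therefore

$$
\beta_G\le\beta_\infty\le\frac{\beta_G}{c_D},\qquad \beta_G=\max_\sigma\,(2\pi\sigma^2)^{D/2}\Big[D+2-\tfrac D2(\sigma^2+\sigma^{-2})\Big].
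$$

| $D$ | Bounds on $\beta_\infty$ | Value in Ref. [6] | $\kappa\Phi_D$ |
|---|---|---|---|
| 1 | $6.22<\beta_\infty<6.55$ | 6.0 | 0.50 |
| 2 | $18.8<\beta_\infty<21.3$ | 18.0 | 0.95 |
| 3 | $56.1<\beta_\infty<68.5$ | 48.0 | 1.78 |

All three reported values lie below the allowed intervals.

### C. Ground-state phase diagram with intraspecies interactions

We return to the general functional (1), which includes the Rb–Na model of Ref. [6]. Define

$$
b_*=\inf\{b\ge0:E_\infty(b)=E_{\rm seg}\},\qquad \Phi_*=\sup_w\Phi[w],
$$

where the supremum runs over the segregated minimizers.

**Theorem 3.** *For any masses, atom numbers, harmonic traps and $b_1,b_2\ge0$, the threshold $b_*$ is finite. As $\lambda\to\infty$ at fixed $b$, the following hold.*

*(i) If $b>b_*$, then $\eta=O(\lambda^{-1/4})$ and*

$$
\boxed{\;E=E_{\rm seg}-\kappa\,\Phi_*\,\lambda^{-1/2}+o(\lambda^{-1/2}).\;} \tag{18}
$$

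*Every limit of ground states is a segregated minimizer with maximal wall flux.*

*(ii) If $b<b_*$, then $\eta$ stays bounded away from zero. If also $b_1=b_2=0$, then $\eta\to1$.*

*Proof.* Suppose $E_\infty(b)<E_{\rm seg}$. By Lemma 1, no limit of ground states is segregated, so $\liminf\eta>0$. For $b_1=b_2=0$, Lemma 3 shows that the limit is locked. This proves (ii).

If $b_*$ were infinite, we could choose $b_n=n$ and then $\lambda_n\ge n$ so large that $\eta\ge n\lambda_n^{-1/4}$. This contradicts part (b) of the Proposition with $b=\infty$.

Now let $b_*<b'<b$. A rigid state has energy at least $E_{\rm seg}+(b-b')\int u^2v^2$ at coupling $b$. All rigid minimizers at $b$ are therefore segregated.

They are also rigid minimizers at $b'$. The rotation described after Eq. (5) then gives $\int_\Omega Qw^2\ge0$ at $b'$, and hence strict positivity at $b$.

Part (b) of the Proposition thus applies to every convergent subsequence of ground states. Part (a) applies to every segregated minimizer. The two bounds force $\Phi=\Phi_*$ in the limit, and they give Eq. (18). ∎

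## V. CONCLUSIONS AND DISCUSSIONS

We have shown that the dual effect of $p$-wave repulsion is governed by a sharp $s$-wave threshold. Above it, strong $p$-wave repulsion separates the condensates completely. Below it their overlap survives, and without intraspecies interactions the overlap becomes complete. In a balanced mixture, increasing $\beta_p$ never destroys the M phase.

The approach to segregation, Eq. (18), involves one universal constant, and its coefficient does not depend on $\beta_{12}$. The exponent $-1/2$ differs from the exponent $-1/4$ of an $s$-wave wall [4,5]. For the balanced mixture in an isotropic trap without intraspecies interactions, the same constant fixes the phase boundary through Eq. (17).

We have not located the point at moderate $\beta_p$ where the transition changes order. With intraspecies interactions, we have not evaluated $b_*$ for Rb–Na, and partly mixed rigid states may occur below it. Finally, our results concern the mean-field functional of Ref. [6]. Applying them to an experiment requires the wall, whose width scales as $\lambda^{-1/2}$, to remain wide compared with the range of the interaction.
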